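\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\len}[1]{\lVert #1 \rVert}

\begin{document}

\begin{abstract}
We prove an analogue of Descartes' rule of signs for class functions on
symmetric groups. When partitions are ordered by the power sums of their
contents, the number of sign changes among the irreducible multiplicities
of a class function limits the set of conjugacy classes on which it can
vanish. This has two consequences in characteristic $p$.

1. Every non-zero linear relation between the rows of the decomposition
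matrix of $S_n$ has at least $p-1$ sign changes.

2. An ordinary representation with at most $(p-2)/2$ distinct irreducible
constituents is determined, among \emph{all} ordinary representations, by
the composition factors of its reduction modulo $p$.

Both statements are sharp for every $n \ge p$. We obtain corresponding
results for Hecke algebras and for spin characters.
\end{abstract}

\title[A rule of signs for symmetric groups]
{A rule of signs for characters and decomposition matrices of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\thispagestyle{empty}

\section{Introduction}
This paper asks how much of an ordinary representation of a symmetric group
survives reduction modulo a prime $p$. Wildon \cite{Wildon} proved that for
odd $p$ no two irreducible characters of $S_n$ agree on the $p'$-elements,
so the rows of the decomposition matrix are distinct. On the other hand,
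when $n$ is large this matrix has far more rows than columns, and so its
rows satisfy a great many linear relations. We show that the signs in any
such relation are constrained. The simplest new case is the following.

\begin{question}\label{Q}
An irreducible character of $S_n$ agrees on all $5'$-elements with a second
ordinary character, which may have any number of constituents. Does it
follow that the two are equal?
\end{question}

With $3$ in place of $5$ the answer is no, as $\chi^{(2,1)}$ and
$\chi^{(3)}+\chi^{(1^3)}$ show. The method of \cite{Wildon} does not apply
directly, because a reducible character does not in general give an algebra
homomorphism on the centre of the group algebra. In \S 2 we attach a
polynomial to an arbitrary class function, bound its degree by a number of
sign changes, and deduce a non-vanishing theorem. It shows that the answer
to Question~\ref{Q} is yes. The applications to decomposition matrices are
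in \S 3, and spin characters are treated in \S 4.

\subsection{The rule of signs}
Let $\chi^\lambda$ be the irreducible character of $S_n$ labelled by the
partition $\lambda$. The \emph{content} of the node $(i,j)$ of $\lambda$ is
$j-i$. For $k \ge 1$ put
\[ x_k(\lambda) = \sum_{(i,j) \in \lambda} (j-i)^k . \]
The sequence $x(\lambda) = (x_1(\lambda), x_2(\lambda), \ldots)$ determines
the multiset of contents of a partition $\lambda$ of $n$, and hence
$\lambda$. Comparing these sequences lexicographically gives a total order
on the partitions of $n$, which we call the \emph{content order}. It refines
the dominance order.

For a real class function $f = \sum_\lambda a_\lambda \chi^\lambda$, let
$\var f$ be the number of sign changes in the sequence $(a_\lambda)$, written
in the content order with its zero terms deleted. Let $c_k(\sigma)$ be the
number of $k$-cycles of a permutation $\sigma$.

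\begin{theorem}\label{Thm:Main}
Let $1 = k_0 < k_1 < \cdots < k_t$ be any integers, and let $f$ be a non-zero
real class function on $S_n$. There exists $\sigma \in S_n$ such that
$f(\sigma) \ne 0$ and
\[ \sum_{i=1}^t (k_i - k_{i-1})\, c_{k_i}(\sigma) \le \var f . \]
\end{theorem}

The choice $k_i = i\ell$ for $1 \le i \le n$ gives the case we need most.

\begin{corollary}\label{Cor:Ell}
Let $\ell \ge 2$. If a non-zero real class function $f$ vanishes on every
permutation having fewer than $j$ cycles of length divisible by $\ell$, then
$\var f \ge j(\ell-1)$.
\end{corollary}

\noindent\emph{Remarks on Theorem \emph{\ref{Thm:Main}}.}
\begin{enumerate}
\item Descartes' rule bounds the order of vanishing of a real polynomial at
$1$ by the number of sign changes in its coefficients, whatever its degree
and number of terms. Our bound is likewise independent of $n$ and of the
number of constituents of $f$. We show in \S\ref{sect:sharp} that
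Corollary~\ref{Cor:Ell} is sharp for all $j$ and $\ell$.

\item Divisibility plays no part in the theorem. A function with $v$ sign
changes is non-zero on some permutation avoiding all the cycle lengths
$k_1, \ldots, k_t$, provided only that each gap $k_i - k_{i-1}$ exceeds $v$.

\item If the constituents of $f$ have distinct content sums $x_1$, then the
case $j=1$ of Corollary~\ref{Cor:Ell} follows from the classical rule, by
evaluating $f$ on powers of the sum of all transpositions. But $x_1$ takes at
most $n^2$ values, so there are many ties, and it matters how they are
broken. Indeed, by \cite{Hagis}, for large $n$ some value of $x_1$ is taken
by more partitions than there are $p'$-classes. These partitions support a
relation between rows, which has just one sign change if its positive terms
are listed first.
\end{enumerate}

\subsection{Decomposition matrices}
Let $D_p(n)$ be the decomposition matrix of $S_n$ in characteristic $p$. Its
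row labelled by $\lambda$ lists the composition multiplicities of the Specht
module $S^\lambda$; see \cite{James}. We arrange the rows in the content order.

\begin{theorem}\label{Thm:Dec}
Let $p$ be a prime.
\begin{enumerate}
\item[(i)] Every non-zero real linear relation between the rows of $D_p(n)$
has at least $p-1$ sign changes.
\item[(ii)] Let $U$ and $V$ be ordinary representations of $S_n$ whose
reductions modulo $p$ have the same composition factors, counted with
multiplicity. If $U$ has at most $(p-2)/2$ distinct irreducible constituents,
then $U \cong V$.
\end{enumerate}
For every $n \ge p$ both bounds are best possible.
\end{theorem}

\noindent\emph{Remarks on Theorem \emph{\ref{Thm:Dec}}.}
\begin{enumerate}
\item Two equal rows give a relation with one sign change, so (i) contains
Wildon's theorem for odd $p$. McDowell \cite{McDowell} extended that theorem
to alternating groups and to spin characters. Lee \cite{Lee} showed that,
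once its degree is known, an irreducible character is determined by its
values on classes chosen freely, one of each reflection length. In all of
these results both the characters being compared are irreducible.

\item Nothing is assumed about $V$ in (ii), and the multiplicities in $U$ are
arbitrary. In geometric terms, for $p \ge 5$ any $(p-3)/2$ rows span a
simplicial face of the cone generated by all the rows. In a block of weight
one this is the familiar neighbourliness of a cyclic polytope \cite{Gale}.
The theorem says that it persists in every weight.

\item Hemmer and Nakano \cite{HN} proved that for $p \ge 5$ the multiplicities
in a Specht filtration are determined by the isomorphism type of the module.
We shall see that when at most $(p-3)/2$ different Specht modules occur, the
composition factors alone determine them.
\end{enumerate}

\section{Results on character values}
The \emph{length} $\len{\sigma}$ of $\sigma \in S_n$ is the least number of
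transpositions with product $\sigma$. It equals $n$ minus the number of cycles
of $\sigma$. We compose permutations from right to left, and extend class
functions linearly to the group algebra. We write $[z^r]$ for the coefficient
of $z^r$ in a power series.

\subsection{The leading polynomial of a class function}
Let $J_i = \sum_{j<i} (j\;i)$ be the Jucys--Murphy elements. They commute, and
$J_1^k + \cdots + J_n^k$ acts as the scalar $x_k(\lambda)$ on the representation
affording $\chi^\lambda$; see \cite{Jucys, Murphy}.

Take indeterminates $\phi_1, \phi_2, \ldots$ and set
\[ \phi(z) = \sum_{k \ge 1} \phi_k z^k, \qquad
A(z) = e^{\phi(z)} = \sum_{d \ge 0} A_d z^d, \qquad
\Omega_n = \prod_{i=1}^n A(zJ_i). \]
Then for $f = \sum a_\lambda \chi^\lambda$ we have
\begin{equation}\label{eq:spec}
f(\Omega_n) = \sum_\lambda a_\lambda \chi^\lambda(1)
\exp\Bigl( \sum_{k \ge 1} \phi_k x_k(\lambda) z^k \Bigr).
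\end{equation}
Let $g(w) = \sum_{k \ge 1} g_k w^k$ be the solution of $g(w) = wA(g(w))$. By
Lagrange inversion,
\begin{equation}\label{eq:g}
g_k = \frac{1}{k}\, [z^{k-1}]\, e^{k\phi(z)} .
\end{equation}
Thus $g_1 = 1$, and $g_k - \phi_{k-1}$ is a polynomial in
$\phi_1, \ldots, \phi_{k-2}$ for $k \ge 2$. Hence $g_2, g_3, \ldots$ are
algebraically independent. Put $g_\sigma = \prod_k g_k^{c_k(\sigma)}$.

The next lemma is a form of the known description of the top terms of
symmetric polynomials in the $J_i$. See Murray \cite{Murray} and
Matsumoto--Novak \cite{MN}, and compare \cite[I.7, Example 25]{Macdonald}. We
include a short proof.

\begin{lemma}\label{Lemma:Top}
The coefficient of $\sigma$ in $[z^m]\,\Omega_n$ is zero if $m < \len{\sigma}$,
and is $g_\sigma$ if $m = \len{\sigma}$.
\end{lemma}

\begin{proof}
The first claim holds because $[z^m]\,\Omega_n$ is a combination of products of
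$m$ transpositions. For the second we use induction on $n$, the case $n=1$
being clear. Since $\Omega_n = \Omega_{n-1}A(zJ_n)$, the required coefficient is
the sum of $A_d\, g_\tau$ over all $d \ge 0$ and all $j_1, \ldots, j_d < n$ such
that
\[ \tau = \sigma\, (j_d\;n) \cdots (j_1\;n) \]
fixes $n$ and has length $\len{\sigma} - d$. The condition on the length says
that each multiplication splits the cycle containing $n$.

Let this cycle of $\sigma$ be $(n\; i_1 \ldots i_{k-1})$. Multiplying by
$(i_s\;n)$ splits it into $(i_1 \ldots i_s)$ and
$(n\; i_{s+1} \ldots i_{k-1})$. So the admissible sequences correspond to the
ways of cutting the word $i_1 \ldots i_{k-1}$ into $d$ non-empty segments, and
these segments become cycles of $\tau$. The other cycles of $\sigma$ are
unchanged. The cycle containing $n$ therefore contributes the factor
\[ \sum_{d \ge 0} A_d \sum_{s_1 + \cdots + s_d = k-1} g_{s_1} \cdots g_{s_d}
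= [w^{k-1}]\, A(g(w)) = g_k . \qedhere \]
\end{proof}

Now let $f$ be a non-zero real class function, and let $m$ be the least length
of a permutation on which $f$ is non-zero. By Lemma~\ref{Lemma:Top},
\begin{equation}\label{eq:lead}
f(\Omega_n) = F z^m + O(z^{m+1}), \qquad\text{where}\quad
F = \sum_{\len{\sigma} = m} f(\sigma)\, g_\sigma .
\end{equation}
We call $F$ the \emph{leading polynomial} of $f$. Different conjugacy classes
give different monomials in $g_2, g_3, \ldots$. Hence $F \ne 0$, and the
monomial $g_\sigma$ appears in $F$ only if $f(\sigma) \ne 0$.

The number $m$ may be large. We shall show that the degree of $F$ in the
variables $\phi_k$ is nevertheless bounded. A monomial
$X_1^{e_1}X_2^{e_2} \cdots$ has \emph{degree} $\sum e_k$ and \emph{weight}
$\sum k e_k$. We need the following version of Descartes' rule in infinitely
many variables.

\begin{lemma}\label{Lemma:Descartes}
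Let $S$ be a non-empty finite set of real sequences $x = (x_1, x_2, \ldots)$,
ordered lexicographically. Let $(b_x)_{x \in S}$ be non-zero real numbers with
$v$ sign changes. For $P \in \R[X_1, X_2, \ldots]$ put
$\Phi(P) = \sum_{x \in S} b_x P(x)$. Then $\Phi \ne 0$, and if $M$ has least
weight among the monomials with $\Phi(M) \ne 0$, then $\deg M \le v$.
\end{lemma}

We prove this lemma in \S\ref{sect:lemma}.

\begin{proposition}\label{Prop:Degree}
As a polynomial in $\phi_1, \phi_2, \ldots$, the leading polynomial of $f$ has
degree at most $\var f$.
\end{proposition}

\begin{proof}
Define $\Phi$ using the sequences $x(\lambda)$ for which $a_\lambda \ne 0$, with
$b_{x(\lambda)} = a_\lambda \chi^\lambda(1)$. Expanding the exponential in
\eqref{eq:spec} gives
\[ f(\Omega_n) = \sum_{e_1, e_2, \ldots} \Phi(X_1^{e_1}X_2^{e_2} \cdots)
\prod_k \frac{\phi_k^{e_k} z^{k e_k}}{e_k!} . \]
The lowest power of $z$ that occurs here comes from the monomials of least
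weight on which $\Phi$ is non-zero. Now compare with \eqref{eq:lead} and apply
Lemma~\ref{Lemma:Descartes}.
\end{proof}

\subsection{Polynomials of small degree}
It remains to see what a bound on the degree in the $\phi_k$ implies about the
expansion in the $g_k$. The idea is to restrict $F$ to a line on which
prescribed $g_k$ vanish to high order at a common point. We work in slightly
greater generality than is needed at present, for use in \S 4.

Fix non-zero complex numbers $\kappa_1, \kappa_2, \ldots$ and let
\[ G_r = G_r(\phi) = [z^r]\, e^{\kappa_r \phi(z)} \qquad (r \ge 1). \]
Since $G_r - \kappa_r\phi_r$ involves only $\phi_1, \ldots, \phi_{r-1}$, the
$G_r$ freely generate $\C[\phi_1, \phi_2, \ldots]$. Fix also integers
$0 = r_0 < r_1 < \cdots < r_t$ with $t \ge 1$, and put $d_i = r_i - r_{i-1}$.

\begin{lemma}\label{Lemma:Line}
Let $\alpha \in z\C[[z]]$ satisfy $G_{r_1}(\alpha) \ne 0$. There exists
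$y \in z\C[z]$ such that, for $1 \le i \le t$, the polynomial
$G_{r_i}(\alpha + Ty) \in \C[T]$ is divisible by $(T-1)^{d_i}$.
\end{lemma}

\begin{proof}
Consider one value of $i$, and write $r = r_i$, $d = d_i$ and
$\kappa = \kappa_r$. The $a$th derivative of $G_r(\alpha + Ty)$ at $T=1$ is
$\kappa^a [z^r]\, e^{\kappa\alpha} e^{\kappa y} y^a$. We therefore require that
\begin{equation}\label{eq:cond}
[z^r]\, e^{\kappa \alpha(z)}\, u(y(z)) = 0
\end{equation}
for every $u$ in the span of the series $e^{\kappa Y}Y^a$ with $0 \le a < d$.
This span has the basis
\begin{align*}
u_a(Y) &= e^{\kappa Y}Y^a = Y^a + O(Y^{a+1}) \qquad (1 \le a < d), \\
u_d(Y) &= e^{\kappa Y} \sum_{b=0}^{d-1} \frac{(-\kappa Y)^b}{b!}
= 1 - \frac{(-\kappa)^d}{d!}\, Y^d + O(Y^{d+1}).
\end{align*}
For each $a$ with $1 \le a \le d$, the first non-constant term of $u_a$ is
$\gamma_a Y^a$ for some $\gamma_a \ne 0$. Let $E_s$, where $s = r-a+1$, denote
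equation \eqref{eq:cond} with $u = u_a$. As $a$ varies, $s$ runs from
$r_{i-1}+1$ to $r_i$. Letting $i$ vary too, we obtain exactly one equation $E_s$
for each $s$ with $1 \le s \le r_t$.

We solve these in order for the coefficients of
$y = y_1z + \cdots + y_{r_t}z^{r_t}$. The equation $E_1$ has $i=1$ and
$a = d = r_1$, and reads
\[ G_{r_1}(\alpha) + \gamma_d\, y_1^{r_1} = 0 . \]
It has a solution $y_1$, which is non-zero by hypothesis.

Now let $s \ge 2$. A non-constant monomial $y_{j_1} \cdots y_{j_b}$ occurring in
$E_s$ has $b \ge a$ and $j_1 + \cdots + j_b \le r$. So each of its indices is at
most $r-a+1 = s$, and the index $s$ occurs only in the monomial $y_1^{a-1}y_s$.
Thus $E_s$ has the form
\[ a\gamma_a\, y_1^{a-1} y_s + (\text{a polynomial in } y_1, \ldots, y_{s-1}) = 0, \]
and it can be solved for $y_s$.
\end{proof}

\begin{proposition}\label{Prop:Cost}
Let $F \in \C[\phi_1, \phi_2, \ldots]$ be non-zero, of degree at most $v$. When
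$F$ is written as a polynomial in the $G_r$, some monomial $\prod_r G_r^{e_r}$
with non-zero coefficient satisfies $\sum_{i=1}^t d_i e_{r_i} \le v$.
\end{proposition}

\begin{proof}
As $FG_{r_1}$ is a non-zero polynomial, we may choose $\alpha$ with
$F(\alpha) \ne 0$ and $G_{r_1}(\alpha) \ne 0$. Let $y$ be as in
Lemma~\ref{Lemma:Line}. The polynomial $F(\alpha + Ty)$ has degree at most $v$
in $T$, and it is non-zero at $T=0$. If every monomial of $F$ had
$\sum d_i e_{r_i} > v$, it would be divisible by $(T-1)^{v+1}$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
We may assume that $t \ge 1$. Take $\kappa_r = r+1$ and $r_i = k_i - 1$. By
\eqref{eq:g} we have $G_{k-1} = kg_k$. By Proposition~\ref{Prop:Degree} we may
apply Proposition~\ref{Prop:Cost} to the leading polynomial of $f$, with
$v = \var f$. By \eqref{eq:lead}, the monomial so obtained is a multiple of
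$g_\sigma$ for some $\sigma$ with $f(\sigma) \ne 0$. This $\sigma$ satisfies the
required inequality.
\end{proof}

\begin{corollary}\label{Cor:Determine}
Let $\theta$ and $\psi$ be non-negative real combinations of irreducible
characters of $S_n$, and suppose that $\theta$ has at most $s$ distinct
constituents. Let $\ell \ge 2$. If $\theta$ and $\psi$ agree on all permutations
having at most $2s/(\ell-1)$ cycles of length divisible by $\ell$, then
$\theta = \psi$.
\end{corollary}

\begin{proof}
The function $\psi - \theta$ has at most $s$ negative coefficients, and hence at
most $2s$ sign changes. If it were non-zero, this would contradict
Corollary~\ref{Cor:Ell} with $j = \lfloor 2s/(\ell-1) \rfloor + 1$.
\end{proof}

The case $s=1$, $\ell = 5$ answers Question~\ref{Q}.

\subsection{Proof of Lemma \ref{Lemma:Descartes}}\label{sect:lemma}
Polynomials separate the points of $S$, so $\Phi \ne 0$. Let $m$ be the weight
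of $M$. If $m = 0$ there is nothing to prove, so we assume that $\Phi(1) = 0$.

For $k \ge 0$, partition $S$ into \emph{$k$-cells} according to the first $k$
coordinates. Each cell is an interval in the lexicographic order. The
\emph{mass} of a cell is the sum of the $b_x$ over it. The only $0$-cell has
mass zero, and for large $k$ the $k$-cells are single points. So there is a
least $k \ge 1$ for which some $k$-cell has non-zero mass. Fix this $k$.

Let $C_1, \ldots, C_q$ be the $(k-1)$-cells, numbered so that $C_1$ contains a
$k$-cell of non-zero mass. Let $v_1$ be the number of sign changes within $C_1$.
Every $C_i$ has mass zero, and so contains a sign change. Hence
\begin{equation}\label{eq:v}
v \ge v_1 + q - 1 .
\end{equation}

\medskip
\noindent (1) \emph{A filtration.}
Let $W$ be the $q$-dimensional space of real functions on $S$ that are constant
on each $C_i$. These are exactly the functions given by polynomials in
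$X_1, \ldots, X_{k-1}$. Let $W_i \subseteq W$ be spanned by the monomials in
these variables of weight at most $i$, and let $W_{-1} = 0$. Call $i$ a
\emph{jump} if $W_i \ne W_{i-1}$. There are at most $q$ jumps. Let $d$ be the
largest, so that $W_d = W$.

If $W_i = W_{i+k-1}$ for some $i \ge 0$, then $W_i$ contains $1$ and is closed
under multiplication by $X_1, \ldots, X_{k-1}$, and so $W_i = W$. Therefore
consecutive jumps differ by at most $k-1$.

\medskip
\noindent (2) \emph{An upper bound for $m$.}
The $k$-cells inside $C_1$ are ordered by the value of $X_k$. Their masses are
not all zero, and they have at most $v_1$ sign changes, since each cell of
non-zero mass contains a point where $b_x$ has the sign of that mass. By placing
a simple root at each sign change, we obtain a polynomial $h(X_k)$ of degree at
most $v_1$ which has the same sign as the mass on each of these cells of
non-zero mass. Then $\sum_{x \in C_1} b_x h(x_k) > 0$.

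The indicator function of $C_1$ lies in $W_d$. Multiplying it by $h(X_k)$ gives
a combination of monomials of weight at most $d + kv_1$ on which $\Phi$ is
non-zero. Thus
\begin{equation}\label{eq:m}
m \le d + kv_1 .
\end{equation}

\medskip
\noindent (3) \emph{The degree of $M$.}
Write $M = M'M''$, where $M'$ involves only $X_1, \ldots, X_{k-1}$ and $M''$
involves only $X_k, X_{k+1}, \ldots$. Let $e'$ and $e''$ be their degrees.

The weight $i$ of any monomial $N$ dividing $M'$ is a jump. For otherwise $N$
lies in $W_{i-1}$. Then $M$ agrees on $S$ with a combination of monomials of
weight less than $m$, and so $\Phi(M) = 0$, a contradiction.

A maximal chain of divisors of $M'$ therefore gives $e'+1$ distinct jumps, the
largest being $\wt M'$. At most $q-1-e'$ jumps lie beyond this one, and so by (1),
\[ d \le \wt M' + (k-1)(q-1-e') \le \wt M' + k(q-1-e'). \]
On the other hand $m \ge \wt M' + ke''$. Substituting both inequalities in
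\eqref{eq:m} and dividing by $k$, we find that $e'' \le q-1-e' + v_1$. By
\eqref{eq:v}, $\deg M = e' + e'' \le v$. \hfill$\Box$

\subsection{Sharpness}\label{sect:sharp}
We identify class functions with symmetric functions, so that $\chi^\lambda$
becomes the Schur function $s_\lambda$. If $p_\ell$ is the $\ell$th power sum,
any multiple of $p_\ell^{\,j}$ vanishes on the permutations with fewer than $j$
cycles of length $\ell$.

Represent partitions by beads placed at their $\beta$-numbers. By the
Murnaghan--Nakayama rule, multiplication by $p_\ell$ moves a bead in all possible
ways from a position $x$ to a vacant position $x + \ell$. The sign is $(-1)^h$,
where $h$ is the number of beads passed over. Such a move increases $x_1$ by
$\ell x$ plus a constant.

\begin{proposition}\label{Prop:Sharp}
Let $\ell \ge 2$.
\begin{enumerate}
\item[(i)] For each $n \ge \ell$, the function $p_\ell s_{(n-\ell)}$ has exactly
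$\ell-1$ sign changes and $\lfloor \ell/2 \rfloor$ negative coefficients.
\item[(ii)] For each $j \ge 1$ there is a partition $\gamma$ such that
$\var(p_\ell^{\,j} s_\gamma) = j(\ell-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The beads are at $n-\ell-1$ and $-2, -3, \ldots$. List the possible moves in
decreasing order of $x$. The values of $h$ are $0, 1, \ldots, \ell-1$ if
$n < 2\ell$, and $0, 0, 1, \ldots, \ell-1$ if $n \ge 2\ell$.

(ii) Use an abacus with runners $0, \ldots, \ell-1$. Let $\gamma$ be the
$\ell$-core with $(i+1)N$ beads on runner $i$, where $N$ is large in terms of $j$
and $\ell$. In any sequence of $j$ moves, a move on runner $i$ starts within
$\ell(j+1)$ of position $\ell(i+1)N$. It therefore passes over one bead on each
later runner, and over no others, so its sign is $(-1)^{\ell-1-i}$.

Suppose that $\lambda$ is reached by making $w_i$ moves on runner $i$, and put
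$w = \sum i w_i$. The $w_i$ are determined by $\lambda$, so the coefficient of
$s_\lambda$ has sign $(-1)^{j(\ell-1)-w}$. Moreover
$x_1(\lambda) = \ell^2 N w + C + O(\ell^2 j^2)$, where $C$ does not depend on
$\lambda$. For large $N$ the content order thus sorts these partitions by $w$,
which takes every value from $0$ to $j(\ell-1)$.
\end{proof}

\subsection{Some related problems}
Theorem~\ref{Thm:Main} allows us to avoid any sufficiently sparse set of cycle
lengths. We do not know whether all long cycles can be avoided at once.

\begin{problem}
If $f \ne 0$ and $\var f = v$, must $f$ be non-zero on a permutation all of whose
cycles have length at most $v+1$?
\end{problem}

This is true for $v \le 1$. For if $f(1) = 0$ then the leading polynomial is a
non-zero multiple of $\phi_m = -\frac{1}{m}[w^m]\,(w/g(w))^m$, in which $g_2^m$
has non-zero coefficient.

\begin{problem}
Which irreducible characters of $S_n$ agree on all $3'$-elements with a reducible
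character?
\end{problem}

We should also say that our method does not settle the problems posed in
\cite{Wildon} on the least \emph{number} of classes needed to distinguish the
irreducible characters, or to recognise the self-conjugate ones.

\section{Consequences for decomposition matrices}
The irreducible Brauer characters are linearly independent. Hence real numbers
$a_\lambda$ give a relation between the rows of $D_p(n)$ if and only if
$\sum a_\lambda \chi^\lambda$ vanishes on the $p'$-elements, that is, on the
permutations with no cycle length divisible by $p$. Part (i) of
Theorem~\ref{Thm:Dec} is therefore the case $j=1$, $\ell = p$ of
Corollary~\ref{Cor:Ell}. Part (ii) is the case $2s < p-1$ of
Corollary~\ref{Cor:Determine}.

The relation in Proposition~\ref{Prop:Sharp}(i) has exactly $p-1$ sign changes.
Its positive and negative parts are different characters with the same reduction,
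and the negative part has $\lfloor p/2 \rfloor$ constituents. This is the least
integer exceeding $(p-2)/2$, so the proof of Theorem~\ref{Thm:Dec} is complete.

\begin{corollary}
Work over a field of characteristic $p \ge 5$. Let $M$ and $N$ be modules for
$S_n$ with the same composition multiplicities, each with a filtration by Specht
modules. If at most $(p-3)/2$ different Specht modules occur in the filtration of
$M$, then each Specht module occurs equally often in the two filtrations. In
particular, the dual of $S^\lambda$ has a Specht filtration if and only if
$S^\lambda$ is simple.
\end{corollary}

\begin{proof}
For the first statement, apply Theorem~\ref{Thm:Dec}(ii) to the sums of the
ordinary characters of the factors. Simple modules for $S_n$ are self-dual, so
$S^\lambda$ and its dual have the same composition factors. If the dual has a
Specht filtration, it follows that it is isomorphic to $S^\lambda$. A simple
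submodule of $S^\lambda$ is then also a quotient, and so is the image of an
endomorphism. Since the endomorphisms of $S^\lambda$ are scalars
\cite[Corollary 13.17]{James}, $S^\lambda$ is simple. The converse is clear.
\end{proof}

Next let $\mathcal{H}$ be the Hecke algebra of $S_n$ over any field, with
parameter $q$, and suppose that $\ell$ is the least positive integer such that
$1 + q + \cdots + q^{\ell-1} = 0$. The columns of the decomposition matrix of
$\mathcal{H}$ span the same $\Q$-vector space as the columns of the character
table of $S_n$ belonging to the classes with no cycle length divisible by $\ell$;
see \cite[\S 2]{Richards} and \cite[\S 3]{Wildon}. So the argument above applies
with $\ell$ in place of $p$.

\begin{theorem}
Every non-zero real relation between the rows of the decomposition matrix of
$\mathcal{H}$ has at least $\ell-1$ sign changes in the content order. A
non-negative combination of at most $(\ell-2)/2$ rows has no other expression as
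a non-negative combination of rows. Both bounds are sharp for every
$n \ge \ell$. \hfill$\Box$
\end{theorem}

There is also a consequence for alternating groups.

\begin{theorem}
Let $p \ge 7$ and $n \ge 2$. If an ordinary character $\psi$ of $A_n$ agrees on
all $p'$-elements with an irreducible character $\theta$, then $\psi$ is
irreducible and is conjugate to $\theta$ under $S_n$.
\end{theorem}

\begin{proof}
The characters induced to $S_n$ agree on $p'$-elements, and the one induced from
$\theta$ has at most two constituents. By Theorem~\ref{Thm:Dec}(ii) they are
equal. Restricting to $A_n$ gives $\psi + \psi^\tau = \theta + \theta^\tau$ for a
transposition $\tau$, so $\psi$ is $\theta$ or $\theta^\tau$.
\end{proof}

This fails for $p=5$. On $5'$-elements, the irreducible character of $A_5$ of
degree $4$ is the sum of characters of degrees $1$ and $3$.

\section{Spin characters}
Let $\widetilde{S}_n$ be a Schur double cover of $S_n$, with central involution
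$\varepsilon$. A permutation $\sigma$ of odd order has a unique lift $\hat\sigma$
of odd order. For each partition $\lambda$ of $n$ into distinct parts, choose an
irreducible spin character $\langle\lambda\rangle$ labelled by $\lambda$. Its
values on lifts of even permutations do not depend on this choice, and it
vanishes on the lifts of even permutations of even order; see \cite{HH}. In this
section we put
\[ x_k(\lambda) = \sum_i \sum_{c=0}^{\lambda_i - 1}
\Bigl( \frac{c(c+1)}{2} \Bigr)^k . \]
These numbers determine $\lambda$. We order the partitions into distinct parts
lexicographically by $(x_1, x_2, \ldots)$, and define $\var f$ for a real
combination $f = \sum a_\lambda \langle\lambda\rangle$ as before.

We shall use two known results.
\begin{enumerate}
\item[(a)] In $\C\widetilde{S}_n/(\varepsilon + 1)$ the elements
\[ L_i = (i-1) - \sum_{a,b < i,\; a \ne b} \widehat{(a\;b\;i)} \]
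commute, and $L_1^k + \cdots + L_n^k$ acts as $x_k(\lambda)$ on the
representation affording $\langle\lambda\rangle$. The $L_i$ are the squares of
the odd Jucys--Murphy elements; see \cite{Nazarov, Sergeev}. (The displayed
expansion appears, with a different sign convention, in \cite[(4.1)]{TW}.)

\item[(b)] If a $(2r+1)$-cycle $\sigma$ is the product of $3$-cycles
$\tau_1, \ldots, \tau_r$, then
$\hat\tau_1 \cdots \hat\tau_r = \varepsilon^{r + r(r+1)/2}\, \hat\sigma$. This is
a case of Serre's formula for coverings of genus zero \cite{Serre}. We need only
that the exponent depends on $r$ alone.
\end{enumerate}

\begin{theorem}\label{Thm:Spin}
Let $1 = k_0 < k_1 < \cdots < k_t$ be odd integers, and let
$f = \sum a_\lambda \langle\lambda\rangle$ with the $a_\lambda$ real and not all
zero. There is a permutation $\sigma$ of odd order such that
$f(\hat\sigma) \ne 0$ and
\[ \sum_{i=1}^t \frac{k_i - k_{i-1}}{2}\, c_{k_i}(\sigma) \le \var f . \]
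\end{theorem}

\begin{proof}
Let $\widetilde\Omega = \prod_i A(zL_i)$. By (a), the analogue of \eqref{eq:spec}
holds for $f(\widetilde\Omega)$. So by Lemma~\ref{Lemma:Descartes}, exactly as in
Proposition~\ref{Prop:Degree}, the series $f(\widetilde\Omega)$ is non-zero, and
its lowest coefficient has degree at most $\var f$ in the $\phi_k$. Only lifts of
even permutations occur in $\widetilde\Omega$, so $f(\hat\sigma) \ne 0$ for some
$\sigma$ of odd order. Let $2m$ be the least length of such a $\sigma$.

The coefficient $[z^h]\,\widetilde\Omega$ is a combination of products of at most
$h$ lifted $3$-cycles. It is therefore killed by $f$ if $h < m$. When $h = m$,
the only terms that contribute are the products $\hat\tau_1 \cdots \hat\tau_m$
for which $\sigma = \tau_1 \cdots \tau_m$ has odd order and length $2m$. In such
a product each $\tau_j$ joins three different cycles of
$\tau_1 \cdots \tau_{j-1}$. So each $(2r+1)$-cycle of $\sigma$ is the product of
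the $r$ factors supported on it. Lifts of disjoint $3$-cycles commute, and so by
(b) the product is $\pm\hat\sigma$, with a sign depending only on the cycle type
of $\sigma$.

Now $J_i^2 = (i-1) + \sum (a\;b\;i)$, with the same range of summation as in (a).
So, apart from a factor $(-1)^m$, these products occur with the same coefficients
as the corresponding products in $[z^{2m}] \prod_i A(z^2J_i^2)$.
Lemma~\ref{Lemma:Top} and \eqref{eq:g}, with $\phi(z^2)$ in place of $\phi(z)$,
give
\[ [z^m]\, f(\widetilde\Omega) = \sum_{\sigma} \pm f(\hat\sigma)
\prod_{r \ge 1} \Bigl( \frac{G_r}{2r+1} \Bigr)^{c_{2r+1}(\sigma)},
\qquad G_r = [z^r]\, e^{(2r+1)\phi(z)} . \]
Here $\sigma$ runs over the permutations of odd order and length $2m$, and the
sign depends only on the cycle type. This polynomial is non-zero, so it is the
lowest coefficient of $f(\widetilde\Omega)$. The theorem follows on applying
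Proposition~\ref{Prop:Cost} with $\kappa_r = 2r+1$ and $r_i = (k_i-1)/2$.
\end{proof}

\begin{corollary}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(i)] If a non-zero real combination of the $\langle\lambda\rangle$ vanishes
on all $p'$-elements, then it has at least $(p-1)/2$ sign changes.
\item[(ii)] Let $\theta$ and $\psi$ be spin characters of $\widetilde{S}_n$, not
necessarily irreducible, which agree on all $p'$-elements. If the constituents of
$\theta$ have fewer than $(p-1)/4$ distinct labels, then $\theta$ and $\psi$
agree on the lifts of all even permutations.
\end{enumerate}
In particular, for $p \ge 7$ no reducible spin character has the same reduction
modulo $p$ as an irreducible one.
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{Thm:Spin} with $k_i = (2i-1)p$ for $1 \le i \le n$.
This uses only the vanishing of the combination on $p'$-elements of odd order.

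For (ii), let $a_\lambda$ be the number of constituents of $\psi$ labelled by
$\lambda$, less the corresponding number for $\theta$, both counted with
multiplicity. Then $\sum a_\lambda \langle\lambda\rangle$ agrees with
$\psi - \theta$ on the lifts of even permutations. It has fewer than $(p-1)/4$
negative coefficients, and hence fewer than $(p-1)/2$ sign changes. By the proof
of (i), every $a_\lambda$ is zero. This gives (ii) and the final statement.
\end{proof}

\end{document}
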